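\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\FillRad}{\operatorname{FillRad}}
\newcommand{\FillVol}{\operatorname{FillVol}}
\newcommand{\FR}{\operatorname{FR}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Filling inequalities and thickened graphs]{A short proof that filling inequalities do not depend on topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunnbauer showed that, from dimension three on, the best constants in Gromov's inequalities for the filling radius and the filling volume of a closed manifold are determined by its dimension and orientability. We give a short direct proof. It rests on the fact that almost all the volume of a Riemannian manifold lies in a thickened graph, which embeds in every other manifold of the same dimension and orientability.
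\end{abstract}

\maketitle


\section{Introduction}

Gromov's systolic inequality bounds the length of the shortest noncontractible loop of an essential manifold in terms of the volume. On the way to this result, Gromov proved that every connected closed Riemannian $n$-manifold satisfies
\begin{align*}
\FillRad(M,g)^n &\leq A_n\cdot\Vol(M,g),\\
\FillVol(M,g)^{n/(n+1)} &\leq B_n\cdot\Vol(M,g).
\end{align*}
(See \cite{Gromov}, Theorems 1.2.A and 2.3, and also \cite{Wenger} for the second inequality.) If $M$ is fixed and only the metric varies, the best constants are the \emph{optimal filling ratios}
\[ \FR(M):=\sup_g\frac{\FillRad(M,g)^n}{\Vol(M,g)},\qquad
   \FV(M):=\sup_g\frac{\FillVol(M,g)^{n/(n+1)}}{\Vol(M,g)}. \]
The best constant in the systolic inequality changes from one manifold to another. Brunnbauer \cite{Br} discovered that the filling ratios behave differently.

\begin{thm}[Brunnbauer]\label{thm_intro}
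Let $n\geq3$. Each of $\FR$ and $\FV$ takes a single value on all orientable connected closed $n$-manifolds, and a single value on all nonorientable ones.
\end{thm}

The purpose of this article is to give a simpler proof. We obtain the full form of Brunnbauer's result, with all its coefficient rings and with the inequality between the orientable and the nonorientable value, as Theorem \ref{thm_main}.

The argument of \cite{Br}, which is the only earlier one known to us, follows a method of Babenko \cite{Babenko}. The filling ratios are defined for simplicial complexes and shown to obey a comparison axiom and an extension axiom. For the filling radius, the extension axiom is verified by smoothing the Kuratowski embedding on each attached cell and retracting a tubular neighborhood in a Banach space. The axioms are then applied to a monotone map from one manifold to an extension of the other. This map is taken from \cite{Br2}. Its construction uses the Hurewicz theorem and Hopf's technique for cancelling preimages, and it is harder in the nonorientable case.

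We use none of these steps. After removing a small neighborhood of a set of codimension two from $M$, one is left with a thickened graph. For $n\geq 3$ this graph can be embedded in a second manifold $N$, and the metric travels with it. One explicit formula adds a long flaring neck of small volume, and the rest of $N$ is made tiny. One nonexpanding map $L^\infty(N)\to L^\infty(M)$ then compares the filling volumes, by coning, and the filling radii, by excision. Apart from basic homology theory we need only textbook differential topology.

Two ideas are borrowed from \cite{Br}. The first is the extension of Lipschitz maps with a constant depending on the point (\cite{Br}, Lemma 2.2), which we reprove in a few lines. The second is to inflate the auxiliary part of the space, so that such an extension contracts its neighborhood (\cite{Br}, proof of Proposition 3.4). Changing topology at no cost in volume by means of low-dimensional pieces goes back to \cite{Gromov}, Proposition 2.2.A, and to Babenko's work. Our estimate for the filling volume is a form of its well-known continuity with respect to the flat distance, compare \cite{PS}.

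Section \ref{sec_inv} contains the definitions and two elementary lemmas. The metric on $N$ is constructed in section \ref{sec_transplant}, and its filling invariants are estimated in section \ref{sec_const}. We close with some remarks.


\section{Filling invariants}\label{sec_inv}

Manifolds and metrics are smooth. (Piecewise smooth metrics give the same ratios, see section \ref{sec_rem}.) Throughout, $M$ and $N$ are connected closed $n$-manifolds. Chains and homology have coefficients in $\K=\mathbb{Z}$, $\mathbb{Q}$, or $\mathbb{Z}_2$, where $\K=\mathbb{Z}_2$ whenever $M$ or $N$ is nonorientable. The rational fundamental class is the image of the integral one.

We write $L^\infty(V)$ for the space of bounded real functions on a set $V$ with the supremum norm, and $U_r(A)$ for the open $r$-neighborhood of a subset $A\subset L^\infty(V)$. Given a metric $g$, we regard $M$ as a subset of $L^\infty(M)$ by means of the isometric \emph{Kuratowski embedding} $x\mapsto d_g(x,\cdot)$.

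The volume of a Lipschitz simplex $\sigma:\Delta^k\to L^\infty(V)$ is the infimum of $\Vol(\Delta^k,\gamma)$ over the Riemannian metrics $\gamma$ that make $\sigma$ nonexpanding. For chains one puts $\Vol(\sum r_i\sigma_i):=\sum|r_i|\Vol(\sigma_i)$, with $|1|=1$ in $\mathbb{Z}_2$. The filling volume $\FillVol_\K(z)$ of a Lipschitz cycle $z$ is the infimum of the volumes of the Lipschitz chains with boundary $z$. It is subadditive, and nonexpanding maps do not increase it.

\begin{defn}
The \emph{filling radius} and the \emph{filling volume} of $(M,g)$ are
\begin{align*}
\FillRad_\K(M,g)&:=\inf\{r>0 \mid [M]=0 \text{ in } H_n(U_r(M))\},\\
\FillVol_\K(M,g)&:=\FillVol_\K(z),
\end{align*}
where $z$ is any Lipschitz fundamental cycle of $M$, viewed in $L^\infty(M)$. The corresponding ratios are denoted by $\FR_\K(M)$ and $\FV_\K(M)$.
\end{defn}

It is standard that the choice of $z$ is irrelevant. We only use smooth cycles, for which this holds because smooth $(n+1)$-simplices in $M$ have volume zero.

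Both ratios are defined by scale invariant quotients, so we will normalize $(M,g)$ to have diameter one. Then $M$ lies in the cube $Q(M)$, where
\[ Q(V):=\{f\in L^\infty(V)\mid 0\leq f\leq1\}. \]
We need two properties of this cube. The first is Brunnbauer's variant of McShane's extension formula \cite{McShane}.

\begin{lem}\label{lem_ext}
Let $Y$ be a nonempty subset of a metric space $X$. Suppose that $f:Y\to Q(V)$ and $c:Y\to(0,1]$ satisfy $\|f(x)-f(y)\|\leq c(x)\,d(x,y)$ for all $x,y\in Y$. Then $f$ has a nonexpanding extension $\Phi:X\to Q(V)$ such that
\[ \|\Phi(w)-f(x)\|\leq c(x)\,d(w,x)\qquad\text{for all } w\in X,\ x\in Y. \]
\end{lem}

\begin{proof}
All operations and inequalities are pointwise on $V$. The map
\[ \Phi(w):=\min\Big\{1,\ \inf_{y\in Y}\big(f(y)+c(y)\,d(w,y)\big)\Big\} \]
is nonexpanding, has values in $Q(V)$, and satisfies $\Phi(w)\leq f(x)+c(x)\,d(w,x)$. On the other hand, $f(x)\leq1$ and
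\[ f(x)-f(y)\leq\min\{c(x),c(y)\}\,d(x,y)\leq c(x)\,d(w,x)+c(y)\,d(w,y) \]
for all $y\in Y$. Hence $\Phi(w)\geq f(x)-c(x)\,d(w,x)$. Taking $w=x$ shows that $\Phi$ extends $f$.
\end{proof}

The second is a version of the cone inequality of \cite{Gromov}.

\begin{lem}\label{lem_cone}
A Lipschitz cycle $z$ of dimension $n\geq1$ in $Q(V)$ satisfies $\FillVol_\K(z)\leq\Vol(z)$.
\end{lem}

\begin{proof}
If $\sigma:(\Delta^n,\gamma)\to Q(V)$ is nonexpanding, then so is $(x,t)\mapsto\min\{\sigma(x),t\}$ on the prism $(\Delta^n\times[0,1],\gamma+dt^2)$, whose volume is $\Vol(\Delta^n,\gamma)$. The standard subdivision of these prisms gives a chain of volume at most $\Vol(z)$ with boundary $z-z_0$, where $z_0$ is a cycle in the point $0$. This cycle bounds a chain of constant simplices, which has volume zero.
\end{proof}


\section{Transplanting metrics}\label{sec_transplant}

In this section we assume that
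\begin{equation}\label{hyp}
n\geq3,\quad\text{and $M$ is orientable or $N$ is nonorientable.}\tag{$*$}
\end{equation}
The hypothesis enters only through the following lemma. For the basic facts about handles used in its proof, see \cite{Kosinski}.

\begin{lem}\label{lem_graph}
There is a compact set $K\subset M$ of $(n-1)$-dimensional Hausdorff measure zero such that every compact subset of $M\setminus K$ has a connected open neighborhood that is diffeomorphic to an open subset of $N$.
\end{lem}

\begin{proof}
Take a Morse function $m$ on $M$ whose value at each critical point is the index of that point (\cite{Milnor}, Theorem 4.8). The set $G:=\{m\leq3/2\}$ is a thickened graph: it consists of disjoint balls joined by $1$-handles. It is connected because the remaining handles of $M$ have index at least two.

We first embed $G$ in $N$. Embed the balls disjointly. If $N$ is orientable, then so is $M$, and we do this preserving orientations. For each $1$-handle, join its two attaching points by a path in the complement of the balls. The attaching map prescribes a normal frame at each end of the path, and these frames extend along the path as soon as their orientations match. In the orientable case they do match. If $N$ is nonorientable, a mismatch is corrected by inserting an orientation reversing loop into the path. Since $n\geq3$, general position turns the paths into disjoint embedded arcs. The union of the balls and thin tubes around these framed arcs is diffeomorphic to $G$.

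Now let $\phi_t$ be a negative gradient flow of $m$, and let $K$ be the compact set of points whose forward orbit never enters $\mathring G=\{m<3/2\}$. Every orbit converges to a critical point. Thus $K$ is the union of the stable manifolds of the critical points of index at least two, and these have dimension at most $n-2$. Finally, $M\setminus K$ is the increasing union of the open sets $\phi_{-t}(\mathring G)$, $t\geq 0$. Each compact subset lies in one of them, and each of them is diffeomorphic to $\mathring G$.
\end{proof}

Fix such a set $K$ and a metric $g$ of diameter one on $M$. Let $K_\delta$ denote the open $\delta$-neighborhood of $K$ in $(M,g)$.

\begin{prop}\label{prop_metric}
Let $0<\eps<1/2$. There are a metric $h$ on $N$ and a compact $n$-manifold with boundary $P$, embedded in both $M$ and $N$, with the following properties, where $C:=\{x\in P\mid d_h(x,N\setminus P)<2\}$.
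\begin{enumerate}
\item[(i)] $\Vol(N,h)<\Vol(M,g)+\eps$ and $\Vol(M\setminus P,g)+\Vol(N\setminus P,h)<\eps$.
\item[(ii)] $C$ and $M\setminus P$ are contained in $K_\eps$.
\item[(iii)] For $x,y\in P$ one has $d_g(x,y)\leq d_h(x,y)$. If $x\in C$, then $d_g(x,y)\leq\eps\, d_h(x,y)$.
\end{enumerate}
If $M$ and $N$ are orientable, they can be oriented so that the orientations agree on $P$.
\end{prop}

\begin{proof}
Put $T:=1/\eps>2$ and let $0<\delta<\eps$. Below, $o(1)$ refers to $\delta\to0$ with $T$ fixed. Note that $\Vol(K_\delta,g)=o(1)$ because $K$ is a compact null set.

We start with a standard cutoff. Cover $K$ by finitely many open balls centered in $K$, with radii $\rho_i<\delta/2$ and $\sum\rho_i^{n-1}<\delta$. Choose smooth functions $\chi_i:M\to[0,1]$ that vanish on the $i$-th ball, equal $1$ outside the ball of twice the radius, and satisfy $|d\chi_i|\leq2/\rho_i$. Then $\int_M|d\chi_i|=O(\rho_i^{n-1})$. Hence $u:=4T-(4T-1)\prod\chi_i$ is a smooth function $M\to[1,4T]$ with
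\[ u=4T \text{ near } K,\qquad u=1 \text{ outside } K_\delta,\qquad \int_M|du|=o(1). \]
Consider the metric
\[ g':=du^2+u^2g. \]
Its volume density with respect to $g$ is $u^{n-1}(u^2+|du|^2)^{1/2}\leq u^n+u^{n-1}|du|$. Therefore
\[ \Vol(M,g')\leq\Vol(M,g)+(4T)^n\Big(\Vol(K_\delta,g)+\int_M|du|\Big)=\Vol(M,g)+o(1). \]

The closure $S$ of $\{u<4T\}$ is disjoint from $K$. By Lemma \ref{lem_graph} we may identify a connected neighborhood of $S$ with an open subset of $N$. Connectedness allows us to match the orientations in the orientable case. Choose a metric $h$ on $N$ with
\[ h=g' \text{ on } S\qquad\text{and}\qquad\Vol(N\setminus S,h)<\delta. \]
(Take any extension and multiply it by a positive function that equals $1$ on $S$ and decreases rapidly away from $S$.) Extend $u|_S$ to $N$ by the constant $4T$. This function is smooth, and it is nonexpanding on $(N,h)$ because $g'\geq du^2$. Finally, pick a regular value $a\in(2T+2,3T)$ of $u$ and set
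\[ P:=\{u\leq a\}\subset S. \]

We have $\Vol(N,h)\leq\Vol(M,g)+o(1)$ and $M\setminus P\subset K_\delta$. Since $h\geq g$ on $P$, it follows that $\Vol(N\setminus P,h)\leq\Vol(N,h)-\Vol(P,g)=o(1)$. So (i) holds for small $\delta$. On $C$ we have $u>a-2>2T$, which gives $C\subset K_\delta$ and completes (ii).

To prove (iii), let $x,y\in P$. If $d_h(x,y)\geq T$, then $d_g(x,y)\leq1\leq\eps\,d_h(x,y)$. Otherwise $|u-u(x)|<T$ along a shortest path from $x$ to $y$ in $N$. This path therefore stays in $S$, where $h\geq u^2g$. Along the path $u\geq1$, and if $x\in C$, then even $u>T=1/\eps$. Comparing its lengths in $g$ and $h$ gives both inequalities.
\end{proof}


\section{Constancy of the filling ratios}\label{sec_const}

We can now prove Theorem \ref{thm_intro} in its detailed form, which is Theorem 4.1 of \cite{Br}. The letter $\F$ stands for either $\FR$ or $\FV$.

\begin{thm}\label{thm_main}
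Let $M$ and $N$ be connected closed manifolds of dimension $n\geq3$. Then $\F_\K(M)=\F_\K(N)$ if both or neither of them is orientable. If $M$ is orientable and $N$ is not, then $\F_{\mathbb{Z}_2}(M)\leq\F_{\mathbb{Z}_2}(N)$.
\end{thm}

It follows from a statement about individual metrics.

\begin{thm}\label{thm_metric}
Assume \eqref{hyp}, let $g$ be a metric of diameter one on $M$, and let $0<r<\FillRad_\K(M,g)$. For all sufficiently small $\eps>0$, the metric $h$ of Proposition \ref{prop_metric} satisfies
\[ \FillVol_\K(N,h)\geq\FillVol_\K(M,g)-\eps\qquad\text{and}\qquad\FillRad_\K(N,h)\geq r. \]
The first inequality holds for every $\eps\in(0,1/2)$.
\end{thm}

\begin{proof}
Regard $P$ as a subset of both $N\subset L^\infty(N)$ and $M\subset Q(M)$. By (iii), Lemma \ref{lem_ext} applies to the identity of $P$, with $c=\eps$ on $C$ and $c=1$ on $P\setminus C$. We obtain a nonexpanding map $\Phi:L^\infty(N)\to Q(M)$ that is the identity on $P$ and satisfies
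\begin{equation}\label{contract}
\|\Phi(w)-x\|\leq\eps\,\|w-x\|\qquad\text{for all } w\in L^\infty(N),\ x\in C.
\end{equation}

A smooth triangulation of the boundary of a manifold extends to the whole manifold (\cite{Munkres}, Theorem 10.6). So $M$ and $N$ have smooth triangulations with $P$ as a common subcomplex. Ordering the vertices in the same way on $P$, we get fundamental cycles
\[ z_M=p+q_M\qquad\text{and}\qquad z_N=p+q_N, \]
where $p$ is the sum of the $n$-simplices of $P$, with signs given by the orientation, and $q_M$, $q_N$ are the sums of the remaining ones.

\smallskip
\emph{Filling volume.} The cycle $z_M-\Phi_*z_N=q_M-\Phi_*q_N$ lies in $Q(M)$, and its volume is less than $\eps$ by (i). Lemma \ref{lem_cone} gives
\[ \FillVol_\K(M,g)\leq\FillVol_\K(\Phi_*z_N)+\eps\leq\FillVol_\K(N,h)+\eps. \]

\smallskip
\emph{Filling radius.} Note that $r\leq1$, since otherwise $U_r(M)$ would contain a ball containing $M$. We first choose a neighborhood $B$ of $K$, independently of $\eps$. There is a retraction $\pi:O\to M$ of an open neighborhood $O$ of $M$ in $L^\infty(M)$. (Extend an embedding $M\to\mathbb{R}^k$ by Tietze's theorem and compose with the projection of a tubular neighborhood.) Fix $x_0\in M\setminus K$ and consider the open set
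\[ B:=\{w\in O\mid \pi(w)\neq x_0,\ \|w-\pi(w)\|<r\}. \]
The straight line homotopy from $w$ to $\pi(w)$ deforms $B$ inside $U_r(M)$ into $M\setminus\{x_0\}$, whose $n$-th homology vanishes. So $H_n(B)\to H_n(U_r(M))$ is zero. Since $[M]\neq0$ in $H_n(U_r(M))$, the exact sequence of the pair shows that
\begin{equation}\label{nonzero}
[M]\neq0\quad\text{in } H_n(U_r(M),B).
\end{equation}
As $B$ contains the compact set $K$, we have $U_{2\eps}(K)\subset B$ for all small $\eps$.

Cover $U_r(N)\subset L^\infty(N)$ by the open sets $W_1:=U_r(P)$ and $W_2:=U_r(N\setminus P)$. Clearly $\Phi(W_1)\subset U_r(M)$. If $w\in W_1\cap W_2$, choose $x\in P$ with $\|w-x\|<r$. Then $d_h(x,N\setminus P)<2r\leq2$, that is, $x\in C$. By \eqref{contract} and (ii) it follows that $\Phi(w)\in U_{2\eps}(K)\subset B$. Excision thus yields a homomorphism
\[ H_n(U_r(N))\longrightarrow H_n(U_r(N),W_2)\cong H_n(W_1,W_1\cap W_2)\xrightarrow{\ \Phi_*\ }H_n(U_r(M),B). \]
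The chain $q_N$ lies in $W_2$, and $q_M$ lies in $(M\setminus P)\cup\partial P\subset B$ by (ii). So this homomorphism sends $[N]=[p+q_N]$ to $[p]=[p+q_M]=[M]$. By \eqref{nonzero}, the class $[N]$ is nonzero in $H_n(U_r(N))$. Hence $\FillRad_\K(N,h)\geq r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume \eqref{hyp} and apply Theorem \ref{thm_metric}. Since $\Vol(N,h)<\Vol(M,g)+\eps$, letting first $\eps\to0$ and then $r\to\FillRad_\K(M,g)$ gives
\[ \FV_\K(N)\geq\frac{\FillVol_\K(M,g)^{n/(n+1)}}{\Vol(M,g)}\qquad\text{and}\qquad
   \FR_\K(N)\geq\frac{\FillRad_\K(M,g)^n}{\Vol(M,g)}. \]
The supremum over $g$ yields $\F_\K(M)\leq\F_\K(N)$. If both or neither of the manifolds is orientable, then \eqref{hyp} also holds with $M$ and $N$ exchanged, and equality follows.
\end{proof}


\section{Remarks and questions}\label{sec_rem}

In \cite{Br} the suprema may also be taken over piecewise smooth metrics. This does not change them. Such a metric $g$ is bounded, and it is smooth off a compact null set. Interpolating with a large smooth metric near that set gives a smooth metric $g'\geq g$ of almost the same volume. After scaling, Lemma \ref{lem_ext} with $c\equiv1$ extends the identity $(M,g')\to(M,g)$ to a nonexpanding map of $L^\infty(M)$. So the filling invariants of $g'$ are at least those of $g$. We have not considered the filling ratios of general simplicial complexes, which serve in \cite{Br} as a tool for the proof.

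The assumption $n\geq3$ was used only to put the arcs of Lemma \ref{lem_graph} in general position. If $M$ is a surface and $N=M\#M'$ is a connected sum, the lemma still holds with $K$ a single point. The rest of the proof then gives
\[ \F_\K(M)\leq\F_\K(M\#M'), \]
which recovers the inequalities for surfaces in \cite{Br}, Corollary 5.1.

Brunnbauer asked whether these inequalities can be strict, and he left open whether the orientable and nonorientable values of $\F_{\mathbb{Z}_2}$ differ for $n\geq3$. Our method answers neither question. In both cases the reverse inequality would require an embedding that does not exist: a punctured surface of higher genus does not fit into a surface of lower genus, and a nonorientable thickened graph does not fit into an orientable manifold.


\end{document}
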